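\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\wa}{\widetilde\alpha}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Escape on average for simple groups over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff and packing dimensions of the set of trajectories that escape on average, for every flow given by a cocharacter on an arithmetic quotient of an isotropic, simply connected, absolutely almost simple group over a global function field. There is no restriction on the characteristic or the class number. We also show that, for an ergodic flow on the quotient of any totally disconnected locally compact group by a non-uniform lattice, such trajectories have at least half of the full dimension.
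\end{abstract}

\maketitle

\section{Introduction}

Following Khintchine \cite{Khi}, a real $m\times n$ matrix is \emph{singular} if the constant in Dirichlet's theorem can be made arbitrarily small for it. By Dani \cite{Dan}, this means that a certain trajectory of a diagonal flow diverges in the space of lattices. The Hausdorff dimension of the singular set was found for pairs in \cite{Che} and for vectors in \cite{CC}. The upper bound $mn-\frac{mn}{m+n}$ was proved in \cite{KKLM} for the larger set of trajectories that escape on average, and equality was proved in \cite{DFSU}. Flows with more than two eigenvalues are studied in \cite{LSST,Sol,YZ,Mir}. For other real groups, the rank one case is treated in \cite{EKP,KP}, and the dimension is shown not to be full in \cite{GS}.

Over function fields, Bang, Kim and Lim \cite{BKL} proved the upper bound of \cite{KKLM} when the ring of integers is a principal ideal domain, and the dimension of singular vectors was computed in \cite{AK}. Both papers concern special linear groups and flows with two eigenvalues. In this article we determine the exact dimension of the set of trajectories that escape on average, for simple groups of all types, split or not, and for all flows.

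We first describe the setting. Let $\bK$ be a global function field and $\nu$ a place of $\bK$. Let $\bK_\nu$ be the completion, $\pi$ a uniformizer, $q$ the cardinality of the residue field, and $R_\nu$ the ring of elements of $\bK$ that are integral away from $\nu$. Let $\bG$ be a connected, simply connected, absolutely almost simple group over $\bK$ of $\bK$-rank $r\ge1$. Let $\Gamma\subset\bG(\bK)$ be a subgroup commensurable with $\bG(R_\nu)$, and put
\[
G=\bG(\bK_\nu),\qquad X=G/\Gamma .
\]
Fix a maximal $\bK$-split torus $S$, a minimal $\bK$-parabolic subgroup $P_0\supset S$, and a maximal $\bK_\nu$-split torus $T\supset S$. Order the roots of $T$ compatibly with $P_0$. Let $\cW$ be the Weyl group of $T$ and $\rho$ the half sum of the positive roots, counted with multiplicity. Let $P_1,\dots,P_r$ be the maximal $\bK$-parabolic subgroups containing $P_0$. Let $\chi_i$ be the determinant of the action of $P_i$ on the Lie algebra of its unipotent radical $N_i$.

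Let $\lambda\ne0$ be a dominant cocharacter of $T$, let $a=\lambda(\pi^{-1})$, and let $U\subset G$ be the horospherical subgroup expanded by $a$. Fix a compact open subgroup $U_0\subset U$ with $a^{-1}U_0a\subset U_0$, and give $U$ the metric
\begin{equation}\label{metric}
d(u,u')=\inf\{q^{-n}: n\in\mathbb Z,\ u'u^{-1}\in a^{-n}U_0a^{n}\}.
\end{equation}
This is the analogue of the expansion metric of \cite{Sol}, and $U$ has dimension $2\pr\rho\lambda$ for it. If $U$ is a vector group on which $a$ acts by a scalar, then $d$ is equivalent to a power of the usual norm. For $\delta\in(0,1]$, a point $x\in X$ \emph{$\delta$-escapes on average} if
\[
\liminf_{N\to\infty}\frac1N\,\#\{1\le j\le N: a^jx\notin Q\}\ge\delta
\]
for every compact set $Q\subset X$. Finally, let $\Pi$ be the convex hull of $\cW\lambda$ and define
\[
D_i=\min\{\pr\rho{\lambda-\mu}:\mu\in\Pi,\ \pr{\chi_i}\mu=0\},\qquad D=\min_{1\le i\le r}D_i .
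\]
Our main result is the following.

\begin{thm}\label{main}
For every $x\in X$ and $\delta\in(0,1]$, the set
\[
\{u\in U: ux\ \delta\text{-escapes on average}\}
\]
has Hausdorff and packing dimension $2\pr\rho\lambda-\delta D$.
\end{thm}

For $\bG=\SL_d$ and $\lambda=(\lambda_1,\dots,\lambda_d)$, the constant $D$ is the sum of the positive $\lambda_j$. In the next statement, we attach to $\mathbf s\in M_{m,n}(\bK_\nu)$ the lattice $\left(\begin{smallmatrix}I_m&\mathbf s\\0&I_n\end{smallmatrix}\right)R_\nu^{m+n}$ and the flow $\operatorname{diag}(\pi^{-n}I_m,\pi^mI_n)$, as in \cite{BKL}. Dimensions refer to the sup norm.

\begin{cor}\label{matrices}
Let $\bK$ and $\nu$ be arbitrary, and let $\delta\in(0,1]$.
\begin{enumerate}
\item The $m\times n$ matrices whose lattice $\delta$-escapes on average form a set of Hausdorff and packing dimension $mn-\frac{\delta mn}{m+n}$.
\item The symmetric $n\times n$ matrices with this property form a set of Hausdorff and packing dimension $\frac{n(n+1)}2-\frac{\delta n}2$.
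\end{enumerate}
\end{cor}

Thus the bound for escape on average in \cite[Section 6]{BKL} is sharp, and the hypothesis on $R_\nu$ there is not needed.

Part of the proof uses no algebraic structure. Let $G$ now be any second countable totally disconnected locally compact group and $\Gamma$ a lattice that is not cocompact. Let $a\in G$ act ergodically on $X=G/\Gamma$ for the invariant probability measure $\vol$. Define the \emph{escape rate}
\[
\cE=\sup_{Q\text{ compact}}\cE_Q,\qquad
\cE_Q=\liminf_{n\to\infty}\frac{-1}n\log\vol\{x: a^jx\notin Q\text{ for }1\le j\le n\}.
\]
By Willis \cite{Wil}, there are compact open subgroups $V$ with $V=V_+V_-$, where $V_\pm=\bigcap_{n\ge0}a^{\pm n}Va^{\mp n}$. Fix one, and put
\[
W_n=a^{-n}V_+a^n,\qquad \Delta=[V_+:W_1].
\]
We will see that $\Delta>1$. Give $V_+$ the pseudometric $\inf\{\Delta^{-n}:n\ge0,\ u'u^{-1}\in W_n\}$, for which it has dimension $1$.

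\begin{thm}\label{general}
In this setting $\cE\le\frac12\log\Delta$. For every $x\in X$ and $\delta\in(0,1]$, the set $\{u\in V_+: ux\ \delta\text{-escapes on average}\}$ has Hausdorff and packing dimension $1-\delta\cE/\log\Delta$. In particular, its dimension is at least $\frac12$.
\end{thm}

The value $\frac12$ is attained by $\SL_2$. We point out two things that are not proved here. For trajectories that actually diverge, Theorem \ref{main} gives only an upper bound. When $a$ expands $U$ at several rates, we compute the dimension for the metric \eqref{metric}, and not for the metric of $U$ as a $\bK_\nu$-analytic manifold.

The plan of passing from an integral estimate to a Margulis function, and then to a covering, comes from \cite{EMM,KKLM,BKL}. We replace the linear algebra of \cite{KKLM,BKL} by Harish-Chandra's bound for spherical functions, and submodularity by reduction theory. For most root systems we then bound the $L^2$-norm of a Hecke operator on the cusps by a Schur test, in the manner of Herz \cite{Her}. In types $A$ and $E_6$ this loses too much, and we build a Margulis function whose exponents generalize those of \cite{KKLM}. The matching lower bound comes from an edge of $\Pi$. The Markov coding behind Theorem \ref{general} is in the spirit of \cite{Moz}, and $\cE$ is a form of the entropy at infinity of a countable Markov shift \cite{ITV}.

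Section \ref{sec2} sets up the Markov chain and the height functions. Section \ref{sec3} contains the integral estimates, and Section \ref{sec4} the choice of exponents. In Section \ref{sec5} we construct the Margulis functions and prove that $\cE=D\log q$. The dimension formulas are deduced in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Groups over global function fields}
We use the structure theory of \cite{BoT,BrT}. Let $\beta_1,\dots,\beta_r$ be the simple roots of $S$, numbered so that $\beta_i$ occurs in $N_i$. The restriction of $\chi_i$ to $S$ is a positive multiple of the $i$-th fundamental weight. The weight $\rho_i=\rho-\frac12\chi_i$ is the half sum of the positive roots of the Levi subgroup of $P_i$. For a real weight $\eta$ of $T$, let $\eta^+$ be its dominant $\cW$-conjugate, and put
\[
\varphi(\eta)=\min_{\mu\in\Pi}\bigl(\pr\rho{\lambda-\mu}+\pr\eta\mu\bigr)=\pr{\rho-(\rho-\eta)^+}{\lambda}.
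\]
This function is concave. Since $0\in\Pi$, linear programming duality gives
\begin{equation}\label{dual}
D_i=\max_{s\in\bR}\varphi(s\chi_i).
\end{equation}

For a cocharacter $\mu$ of $T$, write $a_\mu=\mu(\pi^{-1})$. If $O$ is a compact open subgroup of $G$, then the Iwahori factorization gives
\begin{equation}\label{index}
[O:O\cap a_\mu^{-j}Oa_\mu^{j}]\asymp q^{\,j\sum_\xi\max(\pr\xi\mu,0)}\qquad(j\ge0),
\end{equation}
where $\xi$ runs over the roots with multiplicity. The same holds in the group $N_i^-$ opposite to $N_i$, with the sum restricted to its roots.

Let $\cK\subset G$ be the stabilizer of a special vertex in the apartment of $T$. Compact groups carry their Haar probability measures. Let $U^-$ be the horospherical subgroup contracted by $a$, and $Z(\lambda)$ the centralizer of $\lambda$. Choose a compact open subgroup $V\subset\cK$ with an Iwahori factorization
\[
V=(V\cap U^-)(V\cap Z(\lambda))(V\cap U),
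\]
whose first and last factors are mapped into themselves under conjugation by $a$ and $a^{-1}$, respectively. Then $V=V_+V_-$, with $V_+=(V\cap Z(\lambda))(V\cap U)$ and $\Delta=q^{2\pr\rho\lambda}$. The group $\Gamma$ is a non-cocompact lattice \cite{Har1}, and $a$ is ergodic by the Howe--Moore theorem \cite{HM}. So Theorem \ref{general} applies to this setting.

\subsection{Homogeneous dynamics}
This subsection is in the generality of Theorem \ref{general}. A \emph{state} is a $V$-orbit in $X$. States are compact and open, and there are countably infinitely many of them. We identify a finite set $F$ of states with its union, and write $\tau_F\ge1$ for the first time of return to $F$.

\begin{lem}\label{markov}
\begin{enumerate}
\item For fixed $x$ and random $u\in V_+$, the states $s_n=Va^nux$ form a Markov chain with transition probabilities
\[
p(Vy,s)=\int_V\mathbf 1_s(avy)\,dv .
\]
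The states $s_0,\dots,s_n$ depend only on the coset $W_nu$. For $\vol$-random $x$, the sequence $(Va^nx)$ is the stationary version of this chain.
\item The chain is irreducible and positive recurrent, and $\Delta>1$. Each state has at most $\Delta$ successors and at most $\Delta$ predecessors. If $p(s,s')>0$, then $\Delta^{-1}\le\vol(s')/\vol(s)\le\Delta$.
\item For every finite nonempty set $F$ of states,
\[
\cE_F=\liminf_{\ell\to\infty}\frac{-1}\ell\log\vol\{x\in F:\tau_F(x)=\ell\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Haar measure of $V$ is the image of that of $V_-\times V_+$. Also $a^nV_-a^{-n}\subset V$ for $n\ge0$. Hence it makes no difference whether $u$ is random in $V_+$ or in $V$. We have $a^jW_na^{-j}\subset V$ for $0\le j\le n$. Given that $u\in W_nu_0$, the point $a^nux$ equals $va^nu_0x$ with $v$ random in $V_+$. This is the Markov property. The last assertion holds because $\vol$ is invariant.

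(2) Ergodicity gives irreducibility, and $\vol$ is a stationary probability. The state $Vavy$ depends only on the coset of $v$ modulo $V\cap a^{-1}Va$, a subgroup of index $\Delta$ in $V$. Since $G$ is unimodular, $V\cap aVa^{-1}$ has the same index. So the transition probabilities for $a$ and for $a^{-1}$ are multiples of $1/\Delta$. If $p(s,s')>0$, it follows that $\vol(s\cap a^{-1}s')\ge\Delta^{-1}\max(\vol s,\vol s')$. This gives the bounds. If $\Delta$ were $1$, the chain would be a finite cycle.

(3) The tower over $F$ gives
\[
\vol\{x:a^jx\notin F\text{ for }1\le j\le n\}=\sum_{\ell>n}(\ell-n)\vol\{x\in F:\tau_F(x)=\ell\}.
\]
So an exponential bound on either side gives one with the same rate on the other.
\end{proof}

Since $\cE_Q$ increases with $Q$, the supremum defining $\cE$ may be taken over finite sets of states.

\subsection{Height functions}
We return to the arithmetic setting. For $g=kp$ with $k\in\cK$ and $p\in P_i(\bK_\nu)$, put $H_i(g)=|\chi_i(p)|$. Let $\mathbf v_i$ be a nonzero $\bK$-rational vector in the line $\bigwedge^{\dim N_i}\Lie N_i\subset\bigwedge\Lie\bG$. Use a sup norm in a basis of $T$-eigenvectors. Then $H_i(g)\asymp\|g\mathbf v_i\|$. Consequently, left multiplication by a compact set changes $H_i$ by a bounded factor. Moreover $j\mapsto\log H_i(a^jg)$ differs from a convex function by an amount bounded independently of $g$.

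By reduction theory \cite{Har1,Spr}, there are a finite set $\mathcal C\subset\bG(\bK)$ containing $1$, a compact set $\Omega\subset P_0(\bK_\nu)$ and $c_0>0$ such that
\[
G=\fS\,\mathcal C\,\Gamma,\qquad
\fS=\{kt\omega:k\in\cK,\ \omega\in\Omega,\ t\in S(\bK_\nu),\ |\beta_j(t)|\le c_0\text{ for all }j\}.
\]
Define the $\cK$-invariant functions
\[
\alpha_i(g\Gamma)=\max\{H_i(g\gamma c^{-1})^{-1}:\gamma\in\Gamma,\ c\in\mathcal C\}.
\]
The vectors in $\mathcal C\Gamma\mathcal C^{-1}\mathbf v_i$ lie in one $R_\nu$-lattice. Hence the maximum exists and $\alpha_i$ is bounded on compact sets.

Let $B\subset G$ be a compact set containing $1$. We call $x\in X$ \emph{$(i,B)$-regular} if there is $g\in G$ with
\[
\alpha_i(bx)=H_i(bg)^{-1}\qquad\text{for all }b\in B .
\]
If $x$ is $(i,B^2)$-regular, then every point of $Bx$ is $(i,B)$-regular.

\begin{lem}\label{regular}
Let $x=\sigma c\Gamma$ with $\sigma=kt\omega\in\fS$ and $c\in\mathcal C$. Then $\alpha_i(x)\asymp|\chi_i(t)|^{-1}$. For every $B$ there is $\varepsilon>0$ such that $x$ is $(i,B)$-regular whenever $|\beta_i(t)|<\varepsilon$. In particular, outside a compact set every point is $(i,B)$-regular for some $i$.
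\end{lem}

\begin{proof}
Let $\gamma\in c\Gamma\mathcal C^{-1}$, and let $w$ be the element of the Weyl group of $S$ given by the Bruhat decomposition of $\gamma$ over $\bK$. The vector $\gamma\mathbf v_i$ has a nonzero component of $S$-weight $w\chi_i$, and all its other components have higher weights. That component lies in a fixed lattice, so its norm is bounded below. The element $\omega$ acts on it through a bounded subset of the centralizer of $S$. Hence
\[
H_i(\sigma\gamma)\gg|(w\chi_i)(t)| .
\]
Now $\chi_i-w\chi_i=\sum n_j\beta_j$ with integers $n_j\ge0$, and $n_i\ge1$ if $\gamma\notin P_i(\bK)$. Therefore $H_i(\sigma\gamma)\gg|\chi_i(t)|\asymp H_i(\sigma)$, which proves the first claim, and
\[
H_i(\sigma\gamma)\gg H_i(\sigma)/|\beta_i(t)|\qquad\text{if }\gamma\notin P_i(\bK).
\]
If $\varepsilon$ is small, then for $b\in B$ only the elements $\gamma\in P_i(\bK)$ can realize $\alpha_i(bx)$. For these, $H_i(b\sigma\gamma)=H_i(b\sigma)|\chi_i(\gamma)|$. Take $g=\sigma\gamma$ with $|\chi_i(\gamma)|$ minimal. Finally, if $|\beta_i(t)|\ge\varepsilon$ for all $i$, then $t$ is bounded.
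\end{proof}

\section{Key integral estimates}\label{sec3}

From now on $C$ denotes large constants that do not depend on the integer $L\ge1$.

\begin{prop}\label{spherical}
Let $s\in\bR$, and let $x$ be $(i,B)$-regular with $B\supset a^L\cK\cup a^{-L}\cK$. Then
\[
\int_\cK\alpha_i(a^Lkx)^s\,dk\le CL^Cq^{-L\varphi(s\chi_i)}\,\alpha_i(x)^s .
\]
For $s=\frac12$, the same bound holds with $a^{-L}$ in place of $a^L$.
\end{prop}

\begin{proof}
By regularity and the invariance of $dk$, the integral equals
\[
\alpha_i(x)^s\int_\cK H_i(a^Lk)^{-s}\,dk .
\]
Let $\mu(k)\in X_*(T)\otimes\bR$ be the Iwasawa projection of $a^Lk$, normalized so that $H_i(a^Lk)=q^{\pr{\chi_i}{\mu(k)}}$. We use two standard facts. First, $\mu(k)\in L\Pi$ by \cite[4.4.4]{BrT}. Second, Harish-Chandra's estimate \cite[Lemme II.1.1]{Wal} states that
\[
\int_\cK q^{-\pr\rho{\mu(k)}}\,dk\le CL^Cq^{-L\pr\rho\lambda}.
\]
Hence
\[
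\int_\cK H_i(a^Lk)^{-s}\,dk\le CL^Cq^{-L\pr\rho\lambda}\max_{\mu\in\Pi}q^{L\pr{\rho-s\chi_i}\mu}=CL^Cq^{-L\varphi(s\chi_i)}.
\]
Replacing $a$ by $a^{-1}$ replaces $\Pi$ by $-\Pi$. This does not change $\max_\Pi\pr{\rho_i}\mu$, because $-\rho_i\in\cW\rho_i$.
\end{proof}

The next lemma gives estimates in the opposite direction. We write $|A|$ for the measure of a set $A\subset V$.

\begin{lem}\label{follow}
Let $\mu\in\cW\lambda$, and let $n\in G$ normalize $T$ with $n^{-1}an=a_\mu$. The following hold for all $j\ge0$, with constants depending on $g$ but not on $j$.
\begin{enumerate}
\item If $g\in U^-nP_i(\bK_\nu)$, then
\[
\bigl|\{v\in V:H_i(a^jvg)\le Cq^{j\pr{\chi_i}\mu}\}\bigr|\gg q^{-j\pr\rho{\lambda-\mu}}.
\]
\item If $g\in UnP_i(\bK_\nu)$, then
\[
\bigl|\{v\in V:H_i(a^{-j}vg)\le Cq^{-j\pr{\chi_i}\mu}\}\bigr|\gg q^{-j\pr\rho{\lambda-\mu}-j\pr{\chi_i}\mu}.
\]
\end{enumerate}
\end{lem}

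\begin{proof}
(1) Write $g=unp$ and $v'=(un)^{-1}v(un)$. Then
\[
a^jvg=(a^jua^{-j})\,n\,a_\mu^j\,v'p ,
\]
so $H_i(a^jvg)\asymp H_i(a_\mu^jv')$. The element $v'$ is random in a compact open subgroup of $G$. This subgroup contains a product $O^-O'$ of compact open subgroups of $N_i^-(\bK_\nu)$ and $P_i(\bK_\nu)$, on which Haar measure is a product measure. If $v'\in(O^-\cap a_\mu^{-j}O^-a_\mu^j)O'$, then $H_i(a_\mu^jv')\asymp q^{j\pr{\chi_i}\mu}$. By \eqref{index}, these $v'$ have measure $\asymp q^{-j\ell}$, where
\[
\ell=\sum_{\xi\in N_i}\max(-\pr\xi\mu,0)\le\sum_{\xi>0}\max(-\pr\xi\mu,0)=\pr\rho{\lambda-\mu}.
\]
(2) The same argument gives the exponent $\sum_{\xi\in N_i}\max(\pr\xi\mu,0)=\ell+\pr{\chi_i}\mu$.
\end{proof}

\section{Weyl polytopes and the choice of exponents}\label{sec4}

By \eqref{dual}, each $P_i$ has an exponent $s$ for which Proposition \ref{spherical} gives a rate of at least $D$. We need these exponents to be compatible with each other.

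\begin{prop}\label{exponents}
At least one of the following holds.
\begin{enumerate}
\item[(A)] $\varphi(\frac12\chi_i)\ge D$ for all $i$.
\item[(B)] There is a nonzero dominant $Y\in X_*(S)\otimes\bR$ with $\varphi\bigl(\chi_i/\pr{\chi_i}Y\bigr)\ge D$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\eta\prec\eta'$ if $\eta$ lies in the convex hull of $\cW\eta'$. If $\rho-\eta\prec\rho-\eta'$, then $\varphi(\eta)\ge\varphi(\eta')$. Let $\iota=-w_0$ be the opposition involution. The longest element of the Weyl group of the Levi subgroup of $P_i$ maps $\rho-(1-s)\chi_i$ to $-(\rho-s\chi_i)$. Hence
\begin{equation}\label{sym}
(\rho-(1-s)\chi_i)^+=\iota(\rho-s\chi_i)^+=(\rho-s\,\iota\chi_i)^+ .
\end{equation}
If $\iota\chi_i=\chi_i$, the concave function $\varphi(s\chi_i)$ is thus symmetric about $\frac12$, and $\varphi(\frac12\chi_i)=D_i\ge D$.

If the Weyl group of $S$ contains $-1$, then each $P_i$ is conjugate to its opposite, so (A) holds. Otherwise the root system of $S$ has type $A_r$ with $r\ge2$, type $D_r$ with $r\ge5$ odd, or type $E_6$. By \cite{Tit}, the group is split in the last two cases. In the first case it is either $\SL_{r+1}$ of a central division algebra, or a form of $E_6$ with anisotropic kernel of type $D_4$. The latter does not occur, since anisotropic simple groups over global function fields are of type $A$ \cite{Har2}. Three cases remain.

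\medskip
\noindent\textbf{Case 1: $\bG$ is split of type $D_r$, with $r\ge5$ odd.}
Only the two spin nodes are moved by $\iota$. For such a node $i$,
\[
\rho_i^+=\bigl(\tfrac{r-1}2,\tfrac{r-1}2,\dots,1,1,0\bigr),\qquad \rho_1^+=(r-2,r-3,\dots,1,0,0).
\]
Each of the first $r-2$ entries of $\rho_i^+$ is at most the corresponding entry of $\rho_1^+$. The sums of all entries satisfy $\frac{r^2-1}4\le\frac{(r-1)(r-2)}2$. So $\rho_i\prec\rho_1$ and $\varphi(\frac12\chi_i)\ge\varphi(\frac12\chi_1)\ge D$. Thus (A) holds.

\medskip
\noindent\textbf{Case 2: $\bG$ is $\SL_{r+1}$ of a division algebra, with $r\ge2$.}
The roots of $T$ form a system $A_{d-1}$ with $d=(r+1)f$ for some $f\ge1$. They all have the same multiplicity, which we may take to be $1$ by rescaling. Then $\chi_i=d\,\omega_{if}$, where $\omega_l$ are the fundamental weights. Up to sign and an additive constant, the entries of $\rho-\sigma\omega_l$ are obtained from $0,1,\dots,d-1$ by adding $\sigma$ to the first $l$ of them.

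\medskip
\noindent\textbf{Claim 1.} \emph{The function $\varphi(\sigma\omega_f)$ attains its maximum at some $\sigma\in[f,d-f]$.}

For $\sigma<f$, the $j$-th entry of the first block of $\rho-\sigma\omega_f$ exceeds the $j$-th entry of the second block, for all $j\le f$. So among the $m$ largest entries, the number $m_1$ from the first block is at least $\min(f,m/2)\ge mf/d$. The sum of these $m$ entries has derivative $mf/d-m_1\le0$ in $\sigma$. Hence $\varphi(\sigma\omega_f)$ is nondecreasing for $\sigma\le f$, for every dominant $\lambda$. Applying this to $\iota\lambda$ and using \eqref{sym}, it is nonincreasing for $\sigma\ge d-f$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $f\le l\le\sigma$ and $\sigma'=f\sigma/l$, then $\rho-\sigma'\omega_l\prec\rho-\sigma\omega_f$.}

Note that $\sigma'\ge f$, and that $y_0=l-f+\sigma'$ satisfies $l\le y_0\le\sigma$. Put
\[
n'(y)=\#\{0\le j<l:j\le y<j+\sigma'\},\qquad n(y)=\#\{0\le j<f:j\le y<j+\sigma\}.
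\]
Both functions have integral $f\sigma$. For $0\le y<y_0$ we have
\[
n'(y)\ge\min(f,\lfloor y\rfloor+1)\ge n(y).
\]
For $y\ge y_0$, if $j$ is counted by $n'(y)$, then $j-(l-f)$ is counted by $n(y)$. So $n'(y)\le n(y)$ there. It follows that $\int\psi'\cdot(n'-n)\,dy\le0$ for every smooth convex function $\psi$. This says that
\[
\sum_{0\le j<l}\bigl(\psi(j+\sigma')-\psi(j)\bigr)\le\sum_{0\le j<f}\bigl(\psi(j+\sigma)-\psi(j)\bigr),
\]
which is the Hardy--Littlewood--P\'olya criterion for the claimed majorization.

\medskip
Take $\sigma$ from Claim 1, so that $\varphi(\sigma\omega_f)=D_1$. Define $Y$ by
\[
\pr{\omega_l}Y=\min\Bigl(\frac l{f\sigma},\frac{d-l}{f(d-\sigma)}\Bigr)\qquad(l=f,2f,\dots,d-f).
\]
The right side is concave in $l$ and vanishes at $0$ and $d$, so $Y$ is dominant. For $l\le\sigma$, Claim 2 gives $\varphi(\omega_l/\pr{\omega_l}Y)\ge D_1$. For $l\ge\sigma$, apply Claim 2 to $d-l$ and $d-\sigma$, and use \eqref{sym}. Thus (B) holds. We have also shown that $D=D_1$ in this case.

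\medskip
\noindent\textbf{Case 3: $\bG$ is split of type $E_6$.}
We use Bourbaki's numbering and write weights in the basis of simple roots. Here $\chi_i=c_i\omega_i$ with $(c_i)=(12,11,9,7,9,12)$. Put
\[
\epsilon_i(\sigma)=\rho-(\rho-\sigma\omega_i)^+,
\]
so that $\varphi(\sigma\omega_i)=\pr{\epsilon_i(\sigma)}\lambda$. Each coordinate of $\epsilon_i$ is concave in $\sigma$, and $\epsilon_i(c_i-\sigma)=\iota\epsilon_i(\sigma)=\epsilon_{\iota i}(\sigma)$ by \eqref{sym}. A few simple reflections give the following table.
\[
\begin{array}{c|c|c}
(i,\sigma)&\text{Dynkin labels of }(\rho-\sigma\omega_i)^+&\epsilon_i(\sigma)\\ \hline
(1,4)&(1,0,1,1,0,1)&\frac13(7,12,14,21,16,8)\\[2pt]
(1,5)&(1,1,1,0,1,0)&\frac13(8,12,16,24,17,10)\\[2pt]
(1,6),\ (2,3)&(1,1,0,1,0,1)&(3,4,6,8,6,3)\\[2pt]
(2,4)&(0,1,1,0,1,0)&(4,5,7,10,7,4)\\[2pt]
(3,3),\ (4,2)&(1,0,0,1,0,1)&(4,6,8,11,8,4)
\end{array}
\]
As $\omega_1$ is minuscule, $\epsilon_1$ is linear between consecutive integers. Since $\epsilon_1(4)\le\epsilon_1(5)$ and $\epsilon_1(8)\le\epsilon_1(7)$, we have $D_1=\varphi(\sigma\omega_1)$ for some $\sigma\in\{5,6,7\}$. After applying the diagram automorphism, we may assume that this holds for $\sigma=5$ or $\sigma=6$.

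By concavity and symmetry, $\epsilon_3$ and $\epsilon_5$ on $[3,6]$, and $\epsilon_4$ on $[2,5]$, are at least $(4,6,8,11,8,4)$. This vector exceeds both $\epsilon_1(5)$ and $\epsilon_1(6)$. In the basis of simple coroots, take
\[
Y=\tfrac16(1,2,2,3,2,1)\quad\text{if }\sigma=6,\qquad
Y=\tfrac1{35}(7,9,11,15,10,5)\quad\text{if }\sigma=5 .
\]
Both vectors are dominant. The numbers $\sigma_i=1/\pr{\omega_i}Y$ are
\[
(6,3,3,2,3,6)\qquad\text{and}\qquad\bigl(5,\tfrac{35}9,\tfrac{35}{11},\tfrac73,\tfrac72,7\bigr),
\]
respectively. In both cases $\epsilon_i(\sigma_i)\ge\epsilon_1(\sigma)$ for all $i$. For $i=6$ this is an equality. For $i=2$ in the second case, use $\epsilon_2(\frac{35}9)\ge\frac19\epsilon_2(3)+\frac89\epsilon_2(4)$. Thus (B) holds.
\end{proof}

\section{Construction of Margulis functions and the escape rate}\label{sec5}

The aim of this section is the following.

\begin{thm}\label{rate}
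In the setting of Theorem \ref{main}, $\cE=D\log q$.
\end{thm}

It follows from Proposition \ref{exponents} and the three propositions below. Let
\[
\mathcal T_Lf(x)=\int_\cK\int_\cK f(k'a^Lkx)\,dk\,dk' .
\]
On nonnegative $V$-invariant functions, the $L$-step transition operator of the chain is at most $[\cK:V]^2\,\mathcal T_L$. Put $B=\cK\cup\cK a^L\cK\cup\cK a^{-L}\cK$.

\begin{prop}\label{L2}
We have $\cE\ge\theta\log q$, where $\theta=\min_i\varphi(\frac12\chi_i)$.
\end{prop}

\begin{proof}
Put $\Lambda=CL^Cq^{-L\theta}$ and $w=\alpha_i^{1/2}$. By Proposition \ref{spherical}, we have $\mathcal T_Lw\le\Lambda w$ and $\mathcal T_L^*w\le\Lambda w$ at all $(i,B)$-regular points. Let $f\in L^2(X)$ be supported on the $(i,B^2)$-regular points, which form a $\cK$-invariant set. Then $\mathcal T_Lf$ is supported on $(i,B)$-regular points. By the Cauchy--Schwarz inequality,
\[
\|\mathcal T_Lf\|_2^2\le\int \mathcal T_Lw\cdot\mathcal T_L\Bigl(\frac{|f|^2}w\Bigr)\le\Lambda\int\mathcal T_L^*w\cdot\frac{|f|^2}w\le\Lambda^2\|f\|_2^2 .
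\]
By Lemma \ref{regular}, there is a finite set $F$ of states such that every function vanishing on $F$ is a sum of $r$ such functions with disjoint supports. So $\mathcal T_L$ has norm at most $r\Lambda$ on functions vanishing on $F$. The stationary chain therefore avoids $F$ at the times $L,2L,\dots,nL$ with probability at most $(r[\cK:V]^2\Lambda)^{n-1}$. Hence $\cE_F\ge\theta\log q-O(L^{-1}\log 2L)$. Let $L\to\infty$.
\end{proof}

\begin{prop}\label{margulis}
Let $Y\in X_*(S)\otimes\bR$ be nonzero and dominant. Put $s_i=1/\pr{\chi_i}Y$ and $\theta=\min_i\varphi(s_i\chi_i)$. Then $\cE\ge\theta\log q$.
\end{prop}

\begin{proof}
By continuity we may assume that $\pr{\beta_i}Y>0$ for all $i$. Define
\[
\wa=\max_i\alpha_i^{s_i}.
\]

\noindent\textbf{Claim.} \emph{The function $\wa$ is proper. For each $L$, outside a compact set,}
\[
\mathcal T_L\wa\le CL^Cq^{-L\theta}\,\wa .
\]

Write $x$ as in Lemma \ref{regular}. Define $Z\in X_*(S)\otimes\bR$ by $|\psi(t)|=q^{-\pr\psi Z}$ for all characters $\psi$ of $S$. Put $R=\max_is_i\pr{\chi_i}Z$. Then $\log_q\wa(x)=R+O(1)$. The vector $Z$ lies within bounded distance of the dominant cone, so $R\to\infty$ as $x\to\infty$. Thus $\wa$ is proper.

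By the definition of $R$, we have $RY-Z=\sum z_j\beta_j^\vee$ with all $z_j\ge0$. Fix $A\ge1$. If $\alpha_i(x)^{s_i}\ge\wa(x)/A$, then $z_i=O(1+\log A)$, and
\[
\pr{\beta_i}Z\ge R\pr{\beta_i}Y-2z_i .
\]
So for $x$ outside a compact set depending on $A$ and $L$, Lemma \ref{regular} shows that $x$ is $(i,B)$-regular for each such $i$. Proposition \ref{spherical} then bounds $\mathcal T_L\alpha_i^{s_i}(x)$ as required. For every other $i$ we have $\mathcal T_L\alpha_i^{s_i}(x)\le C_L\wa(x)/A$, where $C_L$ depends on $L$ but not on $A$. Taking $A$ large and summing over $i$ proves the claim.

Choose a finite set $F$ of states outside which the claim holds and $\wa\ge1$. Iterating the claim, we get for $s\in F$
\[
\bP_s(\tau_F>nL)\ll_L(CL^Cq^{-L\theta})^{n-1}.
\]
By Lemma \ref{markov}(3), $\cE_F\ge\theta\log q-O(L^{-1}\log 2L)$. Let $L\to\infty$.
\end{proof}

\begin{prop}\label{edge}
We have $\cE\le D_i\log q$ for every $i$.
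\end{prop}

\begin{proof}
Write $\chi=\chi_i$, $H=H_i$ and $P=P_i(\bK_\nu)$. The minimum defining $D_i$ is attained at a vertex of the polytope $\Pi\cap\ker\chi$. Such a point has the form
\[
\vartheta\mu_-+(1-\vartheta)\mu_+,\qquad \mu_\pm\in\cW\lambda,\quad \vartheta\in[0,1].
\]
Here either $\mu_-=\mu_+$ lies in $\ker\chi$, or $\mu_-$ and $\mu_+$ are the ends of an edge of $\Pi$ and $\pr\chi{\mu_-}<0<\pr\chi{\mu_+}$.

\medskip
\noindent\textbf{Step 1.} \emph{There are $n_\pm$ normalizing $T$, with $n_\pm^{-1}an_\pm=a_{\mu_\pm}$, and an element $g\in Un_-P\cap U^-n_+P$.}

Choose any $n_-$. If $\mu_-=\mu_+$, take $g=n_+=n_-$. Otherwise the two ends of the edge are exchanged by the reflection in a root $\xi$. Choose its sign so that $\pr\xi{\mu_-}>0$. Then $\pr\chi{\xi^\vee}<0$, so the root group $U_{-\xi}$ lies in $P$. An element $u\ne1$ of $U_\xi$ can be written as $u'mu''$, where $u',u''\in U_{-\xi}$ and $m$ represents the reflection. Take $g=n_-u$ and $n_+=n_-m$. Since $n_-un_-^{-1}\in U$ and $n_-u'n_-^{-1}\in U^-$, these have the required properties.

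\medskip
\noindent\textbf{Step 2.} For large $n$, put $j_-=\lfloor\vartheta n\rfloor$ and $j_+=n-j_-$. Put
\[
b=-j_-\pr\chi{\mu_-}=j_+\pr\chi{\mu_+}+O(1),\qquad
A_\pm=\{v\in V:H(a^{\pm j_\pm}vg)\le Cq^b\}.
\]
By Lemma \ref{follow},
\[
|A_+|\,|A_-|\gg q^{\,b-j_+\pr\rho{\lambda-\mu_+}-j_-\pr\rho{\lambda-\mu_-}}\gg q^{\,b-nD_i}.
\]
As $H$ is left $\cK$-invariant, $A_+$ is left $V_-$-invariant and $A_-$ is left $V_+$-invariant. Since $V=V_-V_+$, the group $V$ acts transitively on $V_-\backslash V\times V_+\backslash V$. So its Haar measure projects to the product measure, and
\[
|A_+\cap A_-|=|A_+|\,|A_-| .
\]
By convexity, every $v\in A_+\cap A_-$ satisfies $H(a^jvg)\ll q^b$ for all $-j_-\le j\le j_+$.

\medskip
\noindent\textbf{Step 3.} Let $Q\subset X$ be compact and let $\varepsilon>0$ be small. Fix a cocharacter $\eta$ of $S$ that is central in the Levi subgroup of $P$, with $\pr\chi\eta>0$. Let $t$ be a power of $a_\eta^{-1}$ with $|\chi(t)|\asymp\varepsilon q^{-b}$. For $v\in A_+\cap A_-$ and $-j_-\le j\le j_+$,
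\[
\alpha_i(a^jvgt\Gamma)\ge H(a^jvgt)^{-1}\gg\varepsilon^{-1}.
\]
So these points lie outside $Q$ if $\varepsilon$ is small enough, independently of $n$. With $O=g^{-1}Vg$, the estimate \eqref{index} gives
\[
\vol(Vgt\Gamma)=\vol(t^{-1}Ot\Gamma)\ge\frac{\vol(O\Gamma)}{[O:O\cap t^{-1}Ot]}\gg|\chi(t)| .
\]
The points $vgt\Gamma$ with $v\in A_+\cap A_-$ therefore have volume $\gg\varepsilon q^{-nD_i}$, and they avoid $Q$ at $n+1$ consecutive times. Hence $\cE_Q\le D_i\log q$.
\end{proof}

\section{Covering estimates and dimension}\label{sec6}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\kappa=\cE/\log\Delta$, and let $o=Vx$.

\medskip
\noindent\textbf{Step 1: $\kappa\le\frac12$.}
Let $F$ be a finite nonempty set of states. For a state $s\notin F$, let $\ell(s)$ be the least length of a path of the chain that goes from $s$ to $F$ or from $F$ to $s$. By Lemma \ref{markov}(2), we have $\vol(s)\gg_F\Delta^{-\ell(s)}$, and $\ell(s)$ takes arbitrarily large values. Every $y\in s$ satisfies $a^jy\notin F$ for $|j|<\ell(s)$. Hence $\cE_F\le\frac12\log\Delta$.

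\medskip
\noindent\textbf{Step 2: the upper bound.}
We may assume that $\kappa>0$. Fix $0<\theta<\kappa$, $\eta>0$ and $0<\delta'<\delta$. Choose a finite set $F\ni o$ with $\cE_F>\theta\log\Delta$. By Lemma \ref{markov}(3), we have $\bE_s\,\Delta^{\theta\tau_F}<\infty$ for $s\in F$. So there is $L$ with
\[
\bE_s\,\Delta^{\theta\max(\tau_F-L,0)}\le\Delta^\eta\qquad\text{for all }s\in F .
\]
Let $Q$ be the finite set of states that can be reached from $F$ in at most $L$ steps. Let $M_n$ be the number of $j\le n$ with $s_j\notin Q$. If $\tau_1,\tau_2,\dots$ are the lengths of the successive excursions from $F$, then
\[
M_n\le\sum_{i=1}^n\max(\tau_i-L,0).
\]
The strong Markov property gives $\bE_o\,\Delta^{\theta M_n}\le\Delta^{\eta n}$. Thus $\{u\in V_+:M_n\ge\delta'n\}$ is a union of at most $\Delta^{(1+\eta-\theta\delta')n}$ cosets of $W_n$, which are balls of radius $\Delta^{-n}$. The set in the theorem is contained in
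\[
\bigcup_{n_0}\bigcap_{n\ge n_0}\{u:M_n\ge\delta'n\},
\]
so its packing dimension is at most $1+\eta-\theta\delta'$. Let $\eta\to0$, $\theta\to\kappa$ and $\delta'\to\delta$.

\medskip
\noindent\textbf{Step 3: the lower bound.}
Let $F_1\subset F_2\subset\cdots$ be finite sets of states that contain $o$ and exhaust $X$. Fix $j$. By Lemma \ref{markov}(3), there are $s,s'\in F_j$ and arbitrarily large $\ell$ with
\[
\bP_s(\tau_{F_j}=\ell,\ s_\ell=s')\gg_j\Delta^{-(\kappa+1/j)\ell}.
\]
Join $o$ to $s$ and $s'$ to $o$ by fixed paths. If $\delta<1$, append an arbitrary loop at $o$ of a prescribed length $(1-\delta)\ell/\delta+O(1)$ divisible by the period of the chain. By positive recurrence, the total probability of these last loops is bounded below independently of $\ell$.

Taking $\ell$ large, we obtain an integer $n_j$ and a set $\mathcal A_j$ of loops at $o$ of length $n_j$ with two properties. The total probability of $\mathcal A_j$ is at least $\Delta^{-(\delta\kappa+2/j)n_j}$. Each loop in $\mathcal A_j$ spends at least $(\delta-1/j)n_j$ steps outside $F_j$.

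Choose integers $m_j\ge1$ with $n_{j+1}/(m_jn_j)\to0$. Let $E$ be the set of $u\in V_+$ whose path consists of $m_1$ loops from $\mathcal A_1$, then $m_2$ loops from $\mathcal A_2$, and so on. For $u\in E$, the point $ux$ $\delta$-escapes on average. Conditioning Haar measure on one loop at a time gives a probability measure $\sigma$ on $E$ with
\[
\sigma(W_nu)\le\Delta^{-(1-\delta\kappa-o(1))n}
\]
uniformly in $u$, whenever $n$ is the end of a loop. The ratio of consecutive such $n$ tends to $1$, so the bound holds for all $n$. By the mass distribution principle, $E$ has Hausdorff dimension at least $1-\delta\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Different choices of $U_0$ give equivalent metrics, so we take $U_0=V\cap U$. The group $U$ is a countable union of isometric right translates of $U_0$, and $x$ is arbitrary. So it is enough to consider $u\in U_0$. The group $V\cap Z(\lambda)$ is compact and commutes with $a$. Hence the metric space associated with $V_+$ is $U_0$ with the metric $d^{\,2\pr\rho\lambda}$. By Theorems \ref{general} and \ref{rate}, the dimension for $d$ is
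\[
2\pr\rho\lambda\Bigl(1-\frac{\delta D}{2\pr\rho\lambda}\Bigr)=2\pr\rho\lambda-\delta D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrices}]
(1) For $\SL_d$ we have $D=D_1$, by Case 2 of Proposition \ref{exponents} when $d\ge3$. For integers $0\le\sigma\le d$, we have $(\rho-\sigma\omega_1)^+=\rho-\omega_\sigma$, where $\omega_0=\omega_d=0$. So $\varphi(\sigma\omega_1)=\lambda_1+\dots+\lambda_\sigma$, and this function is linear between consecutive integers. Hence $D$ is the sum of the positive $\lambda_j$. For the given flow, $D=mn$ and $2\pr\rho\lambda=mn(m+n)$. The metric \eqref{metric} is equivalent to the power $1/(m+n)$ of the sup norm, so we divide by $m+n$.

(2) The space $\Sp_{2n}(\bK_\nu)/\Sp_{2n}(R_\nu)$ maps properly to the space of lattices. So we may apply Theorem \ref{main} to $\Sp_{2n}$, with $\lambda=(n,\dots,n)$ and $U$ the group of symmetric matrices. Here
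\[
\rho=(n,\dots,1),\qquad\rho_i=\bigl(\tfrac{i-1}2,\dots,-\tfrac{i-1}2,n-i,\dots,1\bigr).
\]
Since $\iota$ is trivial,
\[
D_i=\varphi(\tfrac12\chi_i)=n\Bigl(\frac{i(2n-i+1)}2-\Bigl\lfloor\frac{i^2}4\Bigr\rfloor\Bigr).
\]
This is smallest for $i=1$, so $D=n^2$. Also $2\pr\rho\lambda=n^2(n+1)$, and the metric \eqref{metric} is equivalent to the power $1/(2n)$ of the sup norm. Dividing by $2n$ gives the result.
\end{proof}

\end{document}
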